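\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Uniqueness and continuous dependence for state-dependent sweeping processes with subanalytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sweeping processes whose convex constraint depends on the state through a contraction, such as the constraint $A+a(t)+c(x)$. We prove that the initial value problem is well posed whenever the data are subanalytic, which includes semialgebraic and real analytic data. The constraint may have arbitrary corners, and the contraction need be neither differentiable nor a gradient. In contrast, in dimension at least three every non-symmetric linear contraction admits a semialgebraic constraint and a $C^\infty$ input with two solutions. As an application, we prove uniqueness of the quasistatic evolution of a three-dimensional elastic structure with any finite number of unilateral contacts, small Coulomb friction and piecewise analytic loads.
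\end{abstract}

\end{frontmatter}

\section{Introduction}

In models of hardening, softening and dry friction, the set of admissible stresses is affected by the motion itself. Such models lead to the state-dependent sweeping process
\begin{equation}\label{sw}
  -dx\in N_{C(t,x)}(x)+f(t,x)dt,\qquad x\in E,
\end{equation}
where $E$ is a finite-dimensional Euclidean space, $C(t,x)\subset E$ is convex, and
$$
  N_C(x)=\{\xi\in E:\ \ip{\xi}{z-x}\le0\ \mbox{for all}\ z\in C\}
$$
is the normal cone, taken to be empty for $x\notin C$. If $C$ does not depend on $x$, uniqueness follows from the monotonicity of the normal cone (Moreau \cite{moreau}, Castaing and Monteiro Marques \cite{castaing}). State dependence destroys this monotonicity, but solutions still exist when $x\mapsto C(t,x)$ is a contraction in the Hausdorff metric $d_H$ (Kunze and Monteiro Marques \cite{kunze}).

Kamenskii, Makarenkov and Niwanthi Wadippuli \cite{kmw} developed an existence and continuation theory for
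\begin{equation}\label{swA}
  -dx\in N_{A+a(t)+c(x)}(x)+f(t,x)dt,
\end{equation}
where $a$ is continuous and of bounded variation and $c$ is a contraction. They left uniqueness and continuous dependence as an open question. Having no Poincar\'e map, they worked with the Poincar\'e maps $P^n$ of a catching-up scheme, whose convergence also remained open.

The known uniqueness theorems require smoothness of the constraint or of its dependence on the state (Brokate et al \cite{bks}, Mielke--Rossi \cite{mr}, Roche \cite{roche}), symmetry of the coupling (Stewart \cite{stewart1}), or a polyhedral constraint with restricted directions of reflection (Krej\v c\'\i--Vladimirov \cite{kv}). Some assumption is needed. Ballard \cite{ballard1} found two quasistatic evolutions with arbitrarily small Coulomb friction. Mandelbaum (see Bass \cite{bass}) and Stewart \cite{stewart1,stewart2} found non-uniqueness in complementarity problems with non-symmetric positive definite matrices, and these can be rescaled to the form (\ref{swA}).

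We prove that (\ref{swA}) has a unique solution, depending continuously on the data, under the hypotheses of the existence theorem of \cite{kmw} and one more: {\it the data are subanalytic}. The contraction constant may be any number less than $1$. The constraint need not be smooth, have interior points, or be given by independent inequalities. The theorem also covers constraints that change their size with the state, and therefore applies to Coulomb friction.

The idea that analyticity restores uniqueness comes from impact mechanics (Percivale \cite{percivale}, Schatzman \cite{schatzman}, Ballard \cite{ballard2}). There one constructs a distinguished solution and compares all others with it, and we follow this plan. Andersson and Klarbring \cite{ak} obtained uniqueness for quasistatic friction under piecewise analytic loads when each contact node has two degrees of freedom. Dance \cite{dance1,dance2} showed that the formal series solution for a particle with friction may diverge, and proved uniqueness for one such particle. Subanalytic geometry was used by Daniilidis and Drusvyatskiy \cite{dd} to bound the length of trajectories of state-independent sweeping processes. Analyticity alone is not enough for first order problems, since Bernard and El Kharroubi \cite{bk} have an oblique reflection problem with a linear input and several solutions.

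Our proof has three parts. First, we construct Puiseux series that solve (\ref{sw}) up to an error of any prescribed order. Second, we show that every solution follows these series to the same order. The main tool here is a comparison function, (\ref{H}) below, which replaces the squared distance used in the monotone case. Third, we construct one exact solution that does not oscillate, and show that no other solution can be tangent to it to infinite order.

Section~\ref{secdef} fixes the definitions. The well-posedness results (Theorems~\ref{thmmain} and \ref{thmcont}) are stated in Section~\ref{secmain}. Section~\ref{secfail} states the non-uniqueness result (Theorem~\ref{thmfail}) and examines the other hypotheses. The proofs are in Sections~\ref{secproof} and \ref{secprooffail}. Section~\ref{secfriction} treats Coulomb friction (Theorem~\ref{thmfriction}).

\section{Definition of solution and of subanalytic data}\label{secdef}

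We use the notion of solution of \cite{castaing,kmw}.

\begin{df}\label{dfsol}
A continuous function $x$ of bounded variation is a solution of (\ref{sw}) if the measures $dx$ and $dt$ have densities with respect to some finite positive measure $d\nu$, and
$$
  -\frac{dx}{d\nu}(t)\in N_{C(t,x(t))}(x(t))+f(t,x(t))\frac{dt}{d\nu}(t)\qquad d\nu\mbox{-a.e.}
$$
\end{df}

A subset of $\R^m$ is {\it semianalytic} if near each point of $\R^m$ it is a finite union of sets given by finitely many analytic equations and inequalities. It is {\it subanalytic} if near each point of $\R^m$ it is the projection of a bounded semianalytic set.

\begin{df}
A single-valued or set-valued map on $[0,T]$, $E$ or $[0,T]\times E$ is called subanalytic if the part of its graph lying over any ball is bounded and subanalytic.
\end{df}

Real analytic maps and continuous semialgebraic maps are subanalytic, and so are their compositions. A function on $[0,T]$ is subanalytic if it is piecewise analytic, that is, analytic on each closed interval of a finite partition.

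\section{Uniqueness and continuous dependence of solutions}\label{secmain}

We write $|\cdot|$ for Euclidean norms and $\sigma(t,x,\xi)=\max_{z\in C(t,x)}\ip{z}{\xi}$ for the support function of the constraint.

\begin{thm}\label{thmmain}
Let the sets $C(t,x)$, $(t,x)\in[0,T]\times E$, be nonempty, compact and convex, and assume the following.
\begin{itemize}
\item[{\rm I)}] There are a Euclidean space $E'$, maps $c:[0,T]\times E\to E'$ and $h:E\to E'$, and a function $\sigma_0$ such that
\begin{equation}\label{sigma}
  \sigma(t,x,\xi)=\sigma_0(t,\xi)+\ip{c(t,x)}{h(\xi)}.
\end{equation}
The map $h$ is positively homogeneous and $1$-Lipschitz. The map $c$ is $L$-Lipschitz in $x$ with $L<1$, and $f$ is $L_f$-Lipschitz in $x$.
\item[{\rm II)}] There is a continuous nondecreasing $v:[0,T]\to\R$ such that
$$
  d_H(C(t,x),C(s,x))+|c(t,x)-c(s,x)|\le|v(t)-v(s)|\quad\mbox{for all } t,s,x.
$$
\item[{\rm III)}] The maps $C$, $c$, $h$, $f$ and $v$ are subanalytic.
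\end{itemize}
Then, for every $q$ with $q\in C(0,q)$, sweeping process (\ref{sw}) has exactly one solution on $[0,T]$ with $x(0)=q$. This solution is absolutely continuous, and for every $t_0\in[0,T)$ it is real analytic on some interval $(t_0,t_0+\eps)$.
\end{thm}

Conditions I) and II) imply
\begin{equation}\label{haus}
  d_H(C(t,x),C(s,x'))\le|v(t)-v(s)|+L|x-x'|.
\end{equation}
The perturbed problems in the next theorem need not be subanalytic or uniquely solvable.

\begin{thm}\label{thmcont}
Let $C$ and $f$ be as in Theorem~\ref{thmmain}. Let $C_k$ have nonempty compact convex values and satisfy (\ref{haus}), let $f_k$ be Carath\'eodory functions, and assume that $C_k\to C$ and $f_k\to f$ uniformly on bounded sets. If $x_k$ is any solution on $[0,T]$ of the process with data $C_k,f_k$, and $x_k(0)\to q$, then $x_k$ converges uniformly to the solution of (\ref{sw}) with $x(0)=q$.
\end{thm}

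For subanalytic data this answers both questions left open in \cite{kmw}.

\begin{cor}\label{corA}
Let $A$ be a nonempty compact convex subanalytic set and let $a$, $c$, $f$ be subanalytic. Assume that $a$ is continuous, $c:E\to E$ is a contraction, and $f$ is globally Lipschitz in $x$. Then (\ref{swA}) has a unique solution for each initial condition in $Q=\{q:\ q\in A+a(0)+c(q)\}$. The Poincar\'e map $P:q\mapsto x(T)$ is continuous on $Q$, and the maps $P^n$ of \cite[\S6.3]{kmw} converge to $P$ uniformly on $Q$.
\end{cor}

\begin{rem}
Condition I) allows isotropic as well as kinematic hardening and softening. Let
$$
  C(t,x)=A(t)+c_0(t,x)+c_1(t,x)B_1+\dots+c_m(t,x)B_m,
$$
where $A(t)$ and $B_i$ are compact and convex, $c_0$ is vector-valued, and $c_1,\dots,c_m\ge0$. Suppose that $c_i$ is $L_i$-Lipschitz in $x$ and $B_i\subset\{|z|\le b_i\}$, with $L_i,b_i>0$ and $b_0=1$. Put $h_0(\xi)=\xi$ and let $h_i$ be the support function of $B_i$. If $L=\sum_{i=0}^m b_iL_i<1$, then (\ref{sigma}) holds as required with $c=(\alpha_ic_i)_i$, $h=(h_i/\alpha_i)_i$ and $\alpha_i^2=Lb_i/L_i$.
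\end{rem}

\begin{rem}
Corollary~\ref{corA} also covers $-dx\in N_{A+a(t)}(G(x))+f(t,x)dt$ for every strongly monotone Lipschitz subanalytic map $G$, for instance every positive definite matrix. Indeed, this is (\ref{swA}) with the data $\eps A$, $\eps a$ and $c=I-\eps G$, and $c$ is a contraction for small $\eps>0$.
\end{rem}

\section{Failure of uniqueness for smooth inputs}\label{secfail}

If $c$ is a symmetric linear contraction, then (\ref{swA}) is a state-independent sweeping process for the scalar product $\ip{(I-c)\,\cdot}{\cdot}$, so its solutions are unique. In dimension at least three no other linear contraction, however small, has this property for all smooth inputs.

\begin{thm}\label{thmfail}
Let $\dim E\ge3$ and let $c$ be a non-symmetric linear contraction. There are a compact convex semialgebraic set $A$ and a function $a\in C^\infty([0,T],E)$, analytic on $(0,T]$, such that (\ref{swA}) with $f=0$ has two solutions with $x(0)=0$.
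\end{thm}

\begin{rem}\label{remL}
The bound $L<1$ is sharp. For $E=\R$, $A=[0,1]$, $a=f=0$ and $c(x)=x$, every continuous nondecreasing function solves (\ref{swA}).
\end{rem}

\begin{rem}\label{remhaus}
The structure (\ref{sigma}) cannot be weakened to (\ref{haus}); compare the example in \cite{bks}. Let $0<\eps\le1/3$, $T=1/2$, $f=0$, and
$$
  C(t,x)=\{z\in[-1,1]\times[0,2]:\ z_2\ge t,\ \ z_2\ge t+\eps(2\bar x_1-z_1)\},
$$
where $\bar x_1$ is the projection of $x_1$ onto $[-1,1]$. This constraint is semialgebraic and satisfies (\ref{haus}) with $v(t)=t$ and $L=2\eps$. Both $(0,t)$ and $\frac{t}{1-\eps^2}(\eps,1)$ are solutions.
\end{rem}

\section{The comparison function and proofs of the uniqueness results}\label{secproof}

Throughout this section the conditions of Theorem~\ref{thmmain} hold and $q\in C(0,q)$ is fixed. The symbols $O$ and $o$ refer to $t\downarrow0$. For $S\subset\R\times\R^m$, we write $S_t$ for the section of $S$ at time $t$. We put
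$$
  D=t\frac{d}{dt},\qquad \ell=1-L^2.
$$

\subsection{Facts from subanalytic geometry}

A set in $\R^m$ is {\it definable} (globally subanalytic) if its image under the map $(x_i)\mapsto(x_i/\sqrt{1+x_i^2})$ is subanalytic in $\R^m$. A map is definable if its graph is. Semialgebraic sets and bounded subanalytic sets are definable. We use the following standard facts, see van den Dries \cite{vdd1,vdd2} and van den Dries--Miller \cite{vddm}.
\begin{itemize}
\item[(D1)] A set described by a first order formula in terms of definable sets is definable. Definable subsets of $\R$ are finite unions of points and intervals.
\item[(D2)] Given finitely many definable sets and functions in $\R^m$, there is a finite partition of $\R^m$ into cells such that each set is a union of cells and each function is analytic on every cell in its domain. Cells are connected definable analytic submanifolds, built one coordinate at a time as graphs or bands between graphs. For definable $S\ne\emptyset$ one has $\dim(\overline S\setminus S)<\dim S$.
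\item[(D3)] A definable family of nonempty sets has a definable selection.
\item[(D4)] The germs at $0^+$ of definable functions of one variable are exactly the convergent Puiseux series $\sum_{i\ge i_0}a_it^{i/r}$, where $i_0\in\mathbb Z$ and $r\in\mathbb N$.
\end{itemize}
A vector of such germs is called a {\it Puiseux curve}. Its order $\ord w$ is its smallest exponent, with $\ord0=\infty$. We will often use that, for Puiseux curves,
\begin{equation}\label{euler}
  \ord w\ge m\quad\Longrightarrow\quad Dw=mw+o(t^m).
\end{equation}
By (D2) and (D4), the function $v$ is absolutely continuous and $v(t)-v(0)=O(t^m)$ for some $m>0$.

\subsection{An equivalent formulation of the sweeping process}

The first lemma is a standard estimate. It uses only (\ref{haus}) and the absolute continuity of $v$.

\begin{lem}\label{lemapriori}
Let $x$ be a solution of (\ref{sw}) with $|f(t,x(t))|\le M_f$. Then $x(t)\in C(t,x(t))$ for all $t$, the function $x$ is absolutely continuous, and $(1-L)|\dot x|\le\dot v+2M_f$ a.e.
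\end{lem}

{\bf Proof.} The inclusion $x(t)\in C(t,x(t))$ holds on a set of full Lebesgue measure, hence everywhere by continuity. Denote the densities of $dx$, $dt$, $dv$ with respect to $d\nu$ by $x'$, $t'$, $v'$, and put $\xi=-x'-ft'$. For $d\nu$-a.e.\ $t$ and all $s<t$, inequality (\ref{haus}) gives
$$
  \ip{\xi(t)}{x(s)-x(t)}\le|\xi(t)|\big(v(t)-v(s)+L|x(t)-x(s)|\big).
$$
Divide by $d\nu([s,t])$ and let $s\uparrow t$. The quotients of measures converge to the densities $d\nu$-a.e.\ (Moreau--Valadier \cite{mv}), so $-\ip{\xi}{x'}\le|\xi|(v'+L|x'|)$. Hence $|\xi|\le v'+L|x'|+M_ft'$, and $(1-L)|x'|\le v'+2M_ft'$. \qed

Let
$$
  \Lambda=\{(t,x,n)\in[0,T]\times E\times E:\ n\in N_{C(t,x)}(x)\},
$$
and choose $R$ such that $|z|\le(1-L)R$ for all $t$ and all $z\in C(t,0)$. By (\ref{haus}), $x\in C(t,x)$ implies $|x|\le R$. We therefore restrict all data to the ball $|x|\le R$, where they are definable and $f$ is bounded. The map $h$ is definable on $E$ by homogeneity. The set $\Lambda$ is closed and definable.

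For a curve $p=(x,n)$, define the residual
$$
  \cE(p)=Dx+n+tf(t,x).
$$
By Lemma~\ref{lemapriori}, the solutions of (\ref{sw}) are the absolutely continuous functions $x$ for which $n=-Dx-tf(t,x)$ satisfies $(x(t),n(t))\in\Lambda_t$ a.e.

If $(x,n)\in\Lambda_t$ and $x'\in C(t,x')$, then $\ip{x}{n}=\sigma(t,x,n)$ and $\ip{x'}{n}\le\sigma(t,x',n)$. So (\ref{sigma}) gives
\begin{equation}\label{basic}
  \ip{c(t,x')-c(t,x)}{h(n)}-\ip{x'-x}{n}\ge0.
\end{equation}
Adding two such inequalities, we get for $(x,n),(x',n')\in\Lambda_t$
\begin{equation}\label{cone}
  \ip{x-x'}{n-n'}\ge-L|x-x'|\,|n-n'|,
\end{equation}
and consequently, for every $m>0$,
\begin{equation}\label{minty}
  |m(x-x')+(n-n')|^2\ge(1-L)\big(m^2|x-x'|^2+|n-n'|^2\big).
\end{equation}
For every $w\in E$ and $m>0$ there is exactly one $(x,n)\in\Lambda_t$ with $mx+n=w$. Uniqueness follows from (\ref{minty}). Existence follows, as in \cite{kunze}, from Brouwer's theorem for the continuous map $x\mapsto{\rm proj}(w/m,C(t,x))$, which takes the ball $|x|\le R$ into itself. By (D1), this pair is a definable function of $(t,w)$.

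\subsection{Approximate solutions of every order}

Let $\cP$ be the set of Puiseux curves $p$ such that $p(t)\in\Lambda_t$ and $p(t)\to(q,0)$. It is nonempty, because the curve defined by $x+n=q$ satisfies
$$
  |n|=|x-q|=\dist(q,C(t,x))\le v(t)-v(0)+L|x-q|.
$$
Every $p\in\cP$ has $\ord\cE(p)>0$. Put
$$
  \gamma=\sup_{p\in\cP}\ord\cE(p)\in(0,\infty].
$$
The aim of this subsection is to prove that $\gamma=\infty$. As in the Newton polygon method for differential equations (see Grigoriev--Singer \cite{gs}), raising the order is easy, and the difficulty is to exclude an accumulation of exponents.

\begin{lem}\label{lemorder}
For $p,p'\in\cP$ one has $\ord(\cE(p')-\cE(p))=\ord(p'-p)$. If $\gamma<\infty$, then $\ord\cE(p)<\gamma$ for every $p\in\cP$.
\end{lem}

{\bf Proof.} If $\ord(p'-p)\ge m>0$, then (\ref{euler}) gives
\begin{equation}\label{diffE}
  \cE(p')-\cE(p)=m(x'-x)+(n'-n)+o(t^m).
\end{equation}
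Together with (\ref{minty}), this proves the first claim. If $m=\ord\cE(p)$ is finite, define $p'(t)\in\Lambda_t$ by $mx'+n'=mx+n-\cE(p)$. Then $p'-p=O(t^m)$ by (\ref{minty}), so $p'\in\cP$, and $\cE(p')=o(t^m)$ by (\ref{diffE}). \qed

Fix numbers $0<\gamma_1<\gamma_2<\dots$ tending to $\gamma$, with $\gamma_k=k$ if $\gamma=\infty$.

\begin{lem}\label{lemchart}
There are $j\ge0$, a definable open set $\Omega\subset\R\times\R^j$, a definable analytic map $g:\Omega\to E\times E$, and Puiseux curves $u_k(t)\in\Omega_t$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $g(t,u)\in\Lambda_t$, the coordinates of $u$ are among the components of $g(t,u)$, and all entries of $\partial_ug$ lie in $[-1,1]$.
\item[{\rm (ii)}] The curves $p_k=(x_k,n_k)=g(t,u_k)$ belong to $\cP$, $\ord\cE(p_k)\ge\gamma_k$, and $\ord(u_l-u_k)\ge\gamma_k$ for $l\ge k$.
\item[{\rm (iii)}] Every definable $Z\subset\R\times\R^j$ with empty interior is disjoint from some set of the form
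\begin{equation}\label{tube}
  \{(t,u):\ 0<t\le t_1,\ |u-u_k(t)|\le t^\beta\},\qquad\beta\in\mathbb Q,\quad0<\beta<\gamma_k.
\end{equation}
\end{itemize}
\end{lem}

{\bf Proof.} {\bf Step 1.} {\it The choice of $g$.} Call a definable set $S\subset\Lambda$ good if for every $\beta<\gamma$ there is $p\in\cP$ with $p(t)\in S_t$ and $\ord\cE(p)\ge\beta$. The set $\Lambda$ is good. By (D1), any finite definable partition of a good set has a good piece. Take a good set $S$ of least dimension, and call this dimension $j+1$. All its good subsets have the same dimension.

By (D2) we may assume that $S$ is a cell over a time interval $(0,\eps)$, so its sections $S_t$ are $j$-dimensional manifolds. Partition $S$ according to which $j\times j$ minor of a basis of the tangent space of $S_t$ is largest in absolute value. Keep a good piece, and let $u$ denote the corresponding $j$ coordinates. On this piece the projection to $(t,u)$ is locally injective, so its fibers are finite. A further cell decomposition, with $(t,u)$ as the first coordinates, gives a good cell that is the graph of an analytic map over an open set $\Omega$. We rename it
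$$
  S=\{(t,g(t,u)):(t,u)\in\Omega\}.
$$
Cramer's rule gives the bound in (i). Since $S$ is good, we can choose the curves $p_k$ in it. The last claim of (ii) follows from Lemma~\ref{lemorder}.

{\bf Step 2.} {\it Proof of (iii).} Suppose that $Z$ meets every set (\ref{tube}). We may enlarge $Z$ so that it is closed and contains $\partial\Omega$. The set
$$
  S'=(\overline S\setminus S)\cup\{(t,g(t,u)):(t,u)\in Z\cap\Omega\}
$$
lies in $\Lambda$ and has dimension at most $j$. Take a rational $\beta\in(0,\gamma)$ and $k$ with $\gamma_k>\beta$. Then $\dist(u_k(t),Z_t)\le t^\beta$ for arbitrarily small $t$, hence for all small $t$. The segment from $u_k(t)$ to a nearest point of $Z_t$ lies in $\Omega_t$, except possibly for its end. By (i), $g(t,\cdot)$ has a limit along this segment, and the limit is a point of $S'_t$ at distance $O(t^\beta)$ from $p_k(t)$. By (D3) there is $p\in\cP$ with $p(t)\in S'_t$ and $p-p_k=O(t^\beta)$. Lemma~\ref{lemorder} gives $\ord\cE(p)\ge\beta$. So $S'$ is good, which contradicts the choice of $S$. \qed

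We call the sets (\ref{tube}) {\it tubes}, always taking $t_1\in(0,1)$ so small that $u_k$ is analytic on $(0,t_1]$. A tube is connected and contains the germs of $u_l$ for all large $l$. Any two tubes contain a third one, whose exponent can be taken arbitrarily close to $\gamma$. A tube that misses $\partial\Omega$ lies in $\Omega$. Tubes have the following property.
\begin{itemize}
\item[(T)] Let $\phi$ be a real definable function on a tube. Then $\phi$ is analytic in a neighborhood of some smaller tube. On that tube, either $\phi\equiv0$, or $\phi$ has constant sign and $t^b\le|\phi|\le t^{-b}$ for some $b>0$.
\end{itemize}
Indeed, apply (D2) to $\phi$ and its sign. By (iii), some tube misses all non-open cells, so it lies in a single open cell. The maximum and minimum of $|\phi|$ over the sections of this tube are definable functions of $t$, and (D4) gives the bounds after decreasing $t_1$.

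\begin{lem}\label{leminfty}
One has $\gamma=\infty$.
\end{lem}

{\bf Proof.} Suppose that $\gamma<\infty$.

{\bf Step 1.} {\it Linearization.} We bound the second derivatives of $g$ by an argument of Gromov (see Kurdyka--Paw\l ucki \cite{kp}). Write $\partial_i$ for the derivative in the $i$-th coordinate of $u$. By (T) there is a tube in $\Omega$, with center $u_{k_0}$ and exponent $\beta$, on which no component of any $\partial_i^2\partial_{i'}g$ changes sign. Let $\phi$ be a component of $\partial_{i'}g$ and let $|u-u_{k_0}(t)|\le t^\beta/2$. The function $\partial_i\phi$ is monotone in the $i$-th coordinate. Hence, on one of the two segments of length $t^\beta/2$ that leave $u$ along this coordinate, its absolute value is at least $|\partial_i\phi(t,u)|$ and its sign does not change. Since $|\phi|\le1$, we get $|\partial_i\phi(t,u)|\le4t^{-\beta}$.

Fix $k\ge k_0$ with $2\gamma_k-\beta\ge\gamma$ and $\gamma_k+1\ge\gamma$. Let $J_1(t)$ and $J_2(t)$ be the $x$- and $n$-blocks of $\partial_ug(t,u_k(t))$. For every Puiseux curve $w$ with $\ord w\ge\gamma_k$, the curve $g(t,u_k+w)$ belongs to $\cP$. By Taylor's formula it equals $p_k+(J_1w,J_2w)+O(t^\gamma)$. The remainder is a Puiseux curve, so it remains $O(t^\gamma)$ after applying $D$. The term $tf$ changes by $O(t^{\gamma_k+1})$. Therefore
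\begin{equation}\label{lin}
  \cE(g(t,u_k+w))=\cE(p_k)+\mathcal Lw+O(t^\gamma),\qquad\mathcal Lw=D(J_1w)+J_2w.
\end{equation}

{\bf Step 2.} {\it The exponents cannot accumulate.} Choose $r\in\mathbb N$ such that all exponents of $J_1$, $J_2$ and $\cE(p_k)$ lie in $G=\frac1r\mathbb Z$. Choose $l\ge k$ with $G\cap[\gamma_l,\gamma)=\emptyset$. Write $u_l-u_k=w+w'$, where $w$ collects the terms with exponents in $G$. By (\ref{lin}),
$$
  (\cE(p_k)+\mathcal Lw)+\mathcal Lw'=O(t^{\gamma_l}).
$$
All exponents of the first summand lie in $G$, and none of those of the second do. So the first summand has order at least $\gamma_l$, hence at least $\gamma$. By (\ref{lin}) again, $\ord\cE(g(t,u_k+w))\ge\gamma$. This contradicts Lemma~\ref{lemorder}. \qed

From now on $\gamma_k=k$.

\subsection{The comparison function}

A {\it reference curve} is a curve $p^*(t)=(x^*(t),n^*(t))\in\Lambda_t$, defined for small $t>0$, such that $p^*$, $c^*=c(t,x^*)$ and $h^*=h(n^*)$ are of class $C^1$. Every element of $\cP$ is a reference curve. Consider the definable set
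$$
  \Gamma=\{(t,x,n,z):\ (t,x,n)\in\Lambda,\ z=c(t,x)\}
$$
and the $C^1$ functions of $(t,x,n,z)$ given by
$$
  y=x-x^*(t),\qquad e=z-c^*(t),\qquad U=\ip{e}{h^*(t)}-\ip{y}{n^*(t)}.
$$
Put also $\zeta=n-n^*$ and $\eta=h(n)-h^*$. On $\Gamma$ we have $|e|\le L|y|$ and $|\eta|\le|\zeta|$. By (\ref{basic}), both $U$ and $\ip{y}{n}-\ip{e}{h(n)}$ are nonnegative, so
\begin{equation}\label{Ubound}
  0\le U\le\ip{y}{\zeta}-\ip{e}{\eta}.
\end{equation}
For $\beta>0$, the comparison function is
\begin{equation}\label{H}
  H=U+\frac\beta2\big(|y|^2-|e|^2\big),\qquad\mbox{so that}\quad H\ge U+\frac{\beta\ell}{2}|y|^2\ \mbox{ on }\Gamma.
\end{equation}

Fix a partition of $\Gamma$ into cells. A {\it test vector} at a point $\omega=(t,x,n,z)\in\Gamma$, $t>0$, is a vector $W$ that is tangent to the cell containing $\omega$ and has first component $t$. We write $Wy$, $We$, $WU$ for the derivatives along $W$. If a $C^1$ curve $\omega(t)$, parametrized by time, lies in one cell, then $D\omega$ is a test vector, and every test vector arises in this way. Test vectors play the role of the rugose vector fields of Verdier \cite{verdier}.

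The next lemma bounds the growth of $H$ along an unknown solution in terms of an arbitrary test vector.

\begin{lem}\label{lemH}
Let $x$ be a solution of (\ref{sw}) on an interval where $p^*$ is defined, and let $n=-Dx-tf(t,x)$. Evaluate $H$ along $\omega(t)=(t,x(t),n(t),c(t,x(t)))$. Then $H$ is locally absolutely continuous, and for a.e.\ $t$ and every test vector $W$ at $\omega(t)$,
\begin{equation}\label{DH}
  DH\le\frac54\beta H+(WU-2\beta U)+\frac{6}{\ell}\,\delta^2,
\end{equation}
where $\delta=|Wy-\beta y|+|We-\beta e|+L_ft|y|+|\cE(p^*)|$.
\end{lem}

{\bf Proof.} By Lemma~\ref{lemapriori} and II), $y$ and $e$ are locally absolutely continuous along the solution, and so is $H$. Fix an interior time $t$ at which they are differentiable and $\omega(t)\in\Gamma$.

{\bf Step 1.} {\it Comparison with a test vector.} Take a $C^1$ curve $(s,\tilde x(s),\tilde n(s),\tilde z(s))$ in $\Gamma$ that passes through $\omega(t)$ at $s=t$ and realizes $W$. By I) and (\ref{basic}),
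\begin{gather*}
  |c(s,x(s))-\tilde z(s)|\le L|x(s)-\tilde x(s)|,\\
  \ip{c(s,x(s))-\tilde z(s)}{h(\tilde n(s))}-\ip{x(s)-\tilde x(s)}{\tilde n(s)}\ge0.
\end{gather*}
Both differences vanish at $s=t$. Dividing by $|s-t|$ and letting $s\to t$ from both sides, we obtain
\begin{equation}\label{two}
  |De-We|\le L|Dy-Wy|,\qquad\ip{De-We}{h(n)}=\ip{Dy-Wy}{n}.
\end{equation}
The definition of $U$ gives $DU-WU=\ip{De-We}{h^*}-\ip{Dy-Wy}{n^*}$. Hence, by (\ref{two}),
$$
  DU-WU=\ip{Dy-Wy}{\zeta}-\ip{De-We}{\eta}.
$$
Adding $\beta$ times the second inequality of (\ref{Ubound}), we get
\begin{equation}\label{DU}
  DU+\beta U\le WU+\ip{Dy}{\zeta}-\ip{De}{\eta}+\delta|\zeta|.
\end{equation}

{\bf Step 2.} {\it Completing the squares.} Put $y_\beta=Dy-\beta y$ and $e_\beta=De-\beta e$. Since
$$
  Dy+\zeta=-t\big(f(t,x)-f(t,x^*)\big)-\cE(p^*),
$$
we have $|Dy+\zeta|\le\delta$ and $|\zeta|\le|y_\beta|+\beta|y|+\delta$. By (\ref{two}), $|e_\beta|\le L|y_\beta|+\delta$. Next,
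$$
  \ip{Dy}{\zeta}-\ip{De}{\eta}\le\ip{Dy}{\zeta}+\tfrac12|\zeta|^2+\tfrac12|De|^2\le\tfrac12\big(\delta^2-|Dy|^2+|De|^2\big).
$$
We insert this in (\ref{DU}) and use the identities
$$
  |Dy|^2=|y_\beta|^2+\beta(D-\beta)|y|^2,\qquad|De|^2=|e_\beta|^2+\beta(D-\beta)|e|^2.
$$
The result is
\begin{align*}
  (D-\beta)H-(WU-2\beta U)&\le\tfrac12\big(\delta^2-|y_\beta|^2+|e_\beta|^2\big)+\delta|\zeta|\\
  &\le-\frac\ell2|y_\beta|^2+2\delta|y_\beta|+2\delta^2+\beta\delta|y|\\
  &\le\frac{2\delta^2}{\ell}+2\delta^2+\frac{2\delta^2}{\ell}+\frac{\ell\beta^2}{8}|y|^2.
\end{align*}
By (\ref{H}), the last line is at most $6\delta^2/\ell+\beta H/4$. \qed

\subsection{Every solution follows the approximate solutions}

Fix a rational $\theta\in(0,\ell/50]$ and put $M_0=1+108/\ell$.

\begin{lem}\label{lempower}
Let $p^*\in\cP$ and let $\beta$ be rational with $0<\beta<\ord\cE(p^*)$. There is $t_1>0$ with the following property. If $x$ is a solution of (\ref{sw}) on $[\tau,t]\subset(0,t_1]$ and $|y(s)|\le s^{(1-\theta)\beta}$ on this interval, then
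\begin{equation}\label{power}
  H(t)\le(t/\tau)^{3\beta/2}H(\tau)+\frac{2M_0}{\beta}\,t^{2\beta}.
\end{equation}
\end{lem}

{\bf Proof.} {\bf Step 1.} {\it The choice of test vectors.} We claim that at every point of $\Gamma$ with small $t>0$ and $|y|\le t^{(1-\theta)\beta}$ there is a test vector satisfying
\begin{equation}\label{good}
\begin{gathered}
  |Wy-\beta y|\le2\theta\beta|y|+t^\beta,\qquad|We-\beta e|\le2\theta\beta|e|+t^\beta,\\
  WU-2\beta U\le t^{2\beta}.
\end{gathered}
\end{equation}
The points with $|y|\le t^{(1-\theta)\beta}$ that have no such vector form a definable set. If the claim fails, then by (D1) and (D3) this set contains a Puiseux curve $\omega(t)$ parametrized by time. For small $t$ the curve lies in one cell, so $W=D\omega$ is a test vector.

Along this curve, $y$ has order $m\ge(1-\theta)\beta$. If $m\le\beta$, then (\ref{euler}) gives $|Dy-\beta y|\le(\theta\beta+o(1))|y|$. If $m>\beta$, then $Dy-\beta y=o(t^\beta)$. The same applies to $e$. If $\ord U<2\beta$, then $DU\le2\beta U$ for small $t$, because $U\ge0$. Otherwise $DU-2\beta U=o(t^{2\beta})$. Thus $W$ satisfies (\ref{good}) for small $t$, a contradiction.

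{\bf Step 2.} {\it Integration.} For small $t$ we have $L_ft\le\theta\beta$ and $|\cE(p^*)|\le t^\beta$. So the vectors (\ref{good}) give $\delta\le5\theta\beta|y|+3t^\beta$. By (\ref{H}),
$$
  \frac6\ell\,\delta^2\le\frac{600\,\theta^2}{\ell^2}\,\beta H+\frac{108}{\ell}\,t^{2\beta}\le\frac\beta4H+\frac{108}{\ell}\,t^{2\beta}.
$$
Hence (\ref{DH}) gives $DH\le\frac32\beta H+M_0t^{2\beta}$ a.e., and (\ref{power}) follows. \qed

The exponent $3\beta/2$ in (\ref{power}) is smaller than $2\beta$. This allows us to improve the order of an estimate repeatedly.

\begin{cor}\label{corflat}
Every solution of (\ref{sw}) with $x(0)=q$ satisfies $x-x_k=O(t^\beta)$ for all $k$ and all $\beta<k$.
\end{cor}

{\bf Proof.} Take $p^*=p_k$. By Lemma~\ref{lemapriori} and the bound $U\le2|y|\,|n^*|$, there is $m>0$ such that
\begin{equation}\label{boot}
  U+|y|^2=O(t^{2m}).
\end{equation}
Let $\beta\in(0,k)$ be rational with $\beta\le(1+\theta)m$. Then $(1-\theta)\beta<m$, so Lemma~\ref{lempower} applies for small $t$. Also $3\beta/2<2m$, so the first term on the right of (\ref{power}) tends to $0$ as $\tau\to0$. Thus (\ref{boot}) holds with $\beta$ in place of $m$. Finitely many repetitions reach any rational $\beta<k$. \qed

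\subsection{A solution that does not oscillate}

\begin{lem}\label{lemexact}
There is an analytic curve $u^*(t)\in\Omega_t$, defined for small $t>0$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] The curve $p^*=(x^*,n^*)=g(t,u^*)$ satisfies $\cE(p^*)=0$ and $p^*\to(q,0)$. Extended by $x^*(0)=q$, the function $x^*$ is a solution of (\ref{sw}).
\item[{\rm (ii)}] Let $\cH$ be the set of germs $\phi(t,u^*(t))$, where $\phi:\R\times\R^j\to\R$ is definable. Every $\varphi\in\cH$ is analytic for small $t>0$, has $D\varphi\in\cH$, and satisfies $|D\varphi|\le M|\varphi|$ for some constant $M=M(\varphi)$.
\end{itemize}
\end{lem}

{\bf Proof.} If $j=0$, all $p_k$ coincide with $g$. Then $\cE(g)=0$, and (ii) follows from (D4). Let $j\ge1$ and write $g=(X,Y)$.

{\bf Step 1.} {\it The equation on a tube.} For a $C^1$ curve $u(t)\in\Omega_t$,
$$
  \cE(g(t,u))=\partial_uX\,Du+F,\qquad F=t\,\partial_tX+Y+tf(t,X).
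$$
So the distance from $F$ to the range of $\partial_uX$ is $O(t^k)$ along $u_k$, for every $k$. By (T), this distance vanishes on a tube. By (T) again, we may assume that $\partial_uX$ has constant rank on this tube.

We claim that the rank is $j$. Otherwise, apply the constant rank theorem to $\pi(t,u)=(t,X(t,u))$ at an interior point of the tube. We obtain points $(t,u)\ne(t,u')$ of the tube with the same image, at which $d\pi$ has the same range. Put $n=Y(t,u)$ and $n'=Y(t,u')$. Then $n\ne n'$, because $g(t,\cdot)$ is injective. Since $F$ lies in the range of $\partial_uX$ at both points, the common range of $d\pi$ contains $(t,-n-tf)$ and $(t,-n'-tf)$. Hence $n'-n=\partial_uX(t,u)w$ for some $w$. Apply (\ref{cone}) to $g(t,u+sw)$ and $g(t,u')$, divide by $s$, and let $s\downarrow0$. This gives $-|n-n'|^2\ge-L|n-n'|^2$, which is impossible.

Thus $F=-\partial_uX\,\Phi$ for a unique definable map $\Phi$, and
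\begin{equation}\label{ode}
  \cE(g(t,u))=\partial_uX\,\big(Du-\Phi(t,u)\big).
\end{equation}
By (T), there are $b>0$ and a smaller tube on which $\Phi$ is analytic, the least singular value of $\partial_uX$ is at least $2t^b$, and $\|\partial_u^2X\|\le t^{-b}$. Inside it choose a tube $\mathcal T$ with center $u_{k_0}$ and exponent $\beta_0>2b$. Taylor's formula gives
\begin{equation}\label{inj}
  |X(t,u)-X(t,u')|\ge t^b|u-u'|\qquad\mbox{for }u,u'\in\mathcal T_t.
\end{equation}

{\bf Step 2.} {\it A trajectory that stays in the tube.} Choose integers $k>\beta>b+\beta_0$ with $k\ge k_0$, and take $p_k$ as the reference curve. For small $\tau>0$, let $u^\tau$ solve $Du=\Phi(t,u)$ for $t\ge\tau$ with $u^\tau(\tau)=u_k(\tau)$. By (\ref{ode}), $X(t,u^\tau)$ solves (\ref{sw}) while $u^\tau$ stays in $\mathcal T$, and $H(\tau)=0$. As long as
\begin{equation}\label{aslong}
  |u^\tau-u_{k_0}|\le t^{\beta_0}\qquad\mbox{and}\qquad|y|\le t^{(1-\theta)\beta},
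\end{equation}
Lemma~\ref{lempower} and (\ref{inj}) give $|y|\le M_1t^\beta$ and $|u^\tau-u_k|\le M_1t^{\beta-b}$, with $M_1$ independent of $\tau$. Recall that $u_k-u_{k_0}=o(t^{\beta_0})$. So there is $t_2>0$, independent of $\tau$, such that these bounds make both inequalities (\ref{aslong}) strict for $t\le t_2$. Hence $u^\tau$ exists and satisfies these bounds on $[\tau,t_2]$.

By the Arzel\`a--Ascoli theorem, along some sequence $\tau\to0$ the curves $u^\tau$ converge locally uniformly on $(0,t_2]$. The limit $u^*$ lies in $\mathcal T$, solves $Du=\Phi(t,u)$, and satisfies $u^*-u_k\to0$. So $\cE(p^*)=0$, and $p^*\to(q,0)$ by Lemma~\ref{lemchart}(i). By the bound in Lemma~\ref{lemapriori}, $x^*$ is absolutely continuous up to $t=0$. This proves (i).

{\bf Step 3.} {\it Proof of (ii).} Corollary~\ref{corflat}, (\ref{inj}) and (\ref{ode}) give, for $l\ge k_0$,
\begin{equation}\label{close}
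  u^*-u_l=O(t^{l-1-b}),\qquad Du_l-\Phi(t,u_l)=O(t^{l-b}).
\end{equation}
In particular, the germ of $u^*$ lies in every tube. Let $\varphi=\phi(t,u^*)$. By (T), $\varphi$ is analytic for small $t$, and $D\varphi=(t\,\partial_t\phi+\partial_u\phi\,\Phi)(t,u^*)$ belongs to $\cH$.

If $\phi$ vanishes on a tube, then $\varphi=0$. Otherwise $\psi=(t\,\partial_t\phi+\partial_u\phi\,\Phi)/\phi$ is defined on a tube. By (T), $|\partial_u\psi|$ and $|\partial_u\phi|/|\phi|$ are bounded on a smaller tube by a fixed power of $1/t$. So, for $l$ large enough, (\ref{close}) gives
$$
  \frac{D\varphi}{\varphi}=\psi(t,u^*)=\psi(t,u_l)+o(1)=\frac{D[\phi(t,u_l)]}{\phi(t,u_l)}+o(1).
$$
The last quotient tends to the order of the nonzero Puiseux series $\phi(t,u_l)$. Hence $D\varphi/\varphi$ is bounded. \qed

\subsection{Proof of Theorem~\ref{thmmain}}

Let $p^*$ be the curve of Lemma~\ref{lemexact}. The components of $x^*$, $n^*$, $c^*$, $h^*$ and of their derivatives belong to $\cH$. In particular, $p^*$ is a reference curve.

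{\bf Step 1.} {\it The choice of test vectors.} We claim that there is $M$ such that every point of $\Gamma$ with small $t>0$ has a test vector satisfying
\begin{equation}\label{rugose}
  |Wy|\le M|y|,\qquad|We|\le M|e|,\qquad WU\le MU.
\end{equation}
For $\omega\in\Gamma$, let $\mu(\omega)\in[0,\infty]$ be the infimum of the numbers $M\ge0$ for which such a vector exists at $\omega$. Let $\bar\mu(t)$ be the supremum of $\mu$ over the points of $\Gamma$ with time $t$. By (D1), $\mu(\omega)$ is a definable function of $(\omega,u^*(t))$. By (D3), we can select a point $\omega(t)\in\Gamma$ with time $t$, as a definable function of $(t,u^*(t))$, such that
$$
  \mu(\omega(t))\ge\min\{\bar\mu(t)/2,\ 1/t\}.
$$
The components of $\omega(t)$ belong to $\cH$. So does the indicator function of each cell of $\Gamma$, evaluated at $\omega(t)$. By Lemma~\ref{lemexact}(ii), for small $t$ the curve $\omega$ is therefore analytic and lies in one cell, and $W=D\omega$ is a test vector. The components of $y$, $e$ and $U$ along $\omega$ also belong to $\cH$. So this $W$ satisfies (\ref{rugose}) with a constant independent of $t$. Thus $\mu(\omega(t))$ is bounded for small $t$, and hence so is $\bar\mu(t)$. This proves the claim.

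{\bf Step 2.} {\it Local uniqueness.} Let $x$ be any solution with $x(0)=q$. Apply Lemma~\ref{lemH} with $\beta=1$ and the vectors (\ref{rugose}). Since $\cE(p^*)=0$, we have $\delta\le(2M+2+L_fT)|y|$. By (\ref{H}) and (\ref{DH}), there is a constant $M'$ such that $DH\le M'H$ for a.e.\ small $t$. Hence
$$
  H(t)\le(t/\tau)^{M'}H(\tau),\qquad0<\tau<t.
$$
Corollary~\ref{corflat}, applied to both $x$ and $x^*$, gives $y=O(t^m)$ for every $m$. Since $U\le2|y|\,|n^*|$, the same holds for $H$. Letting $\tau\to0$, we get $H(t)=0$. So $x=x^*$ for small $t$.

{\bf Step 3.} {\it The whole interval.} The hypotheses are preserved when $0$ is replaced by any initial time $t_0<T$. So each initial condition $x(t_0)\in C(t_0,x(t_0))$ gives a unique germ of solution, and this germ is analytic for $t>t_0$. Two solutions with the same initial condition therefore coincide wherever both are defined. By Lemma~\ref{lemapriori}, a solution on $[0,t_0)$ extends to $[0,t_0]$, and it can be continued further if $t_0<T$. \qed

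\subsection{Proofs of Theorem~\ref{thmcont} and Corollary~\ref{corA}}

{\bf Proof of Theorem~\ref{thmcont}.} Here $x_k$ denotes the solutions in the statement of the theorem. For large $k$, inequality (\ref{haus}) gives $|x_k|\le R+1$, and Lemma~\ref{lemapriori} bounds all $|\dot x_k|$ by one integrable function. So every subsequence has a further subsequence along which $x_k\to x$ uniformly and $\dot x_k\to\dot x$ weakly in $L^1$. Then $x(t)\in C(t,x(t))$, and $\xi_k=-\dot x_k-f_k(t,x_k)$ converges weakly to $\xi=-\dot x-f(t,x)$. The functional
$$
  \mathcal I(w)=\int_0^T\big(\sigma(t,x(t),w(t))-\ip{x(t)}{w(t)}\big)dt
$$
is convex and continuous on $L^1$, and its integrand is nonnegative. Since $\xi_k\in N_{C_k(t,x_k)}(x_k)$,
$$
  \mathcal I(\xi_k)\le\|\xi_k\|_{L^1}\max_t\big(d_H(C(t,x),C_k(t,x_k))+|x-x_k|\big)\to0.
$$
By weak lower semicontinuity $\mathcal I(\xi)=0$, that is, $\xi\in N_{C(t,x)}(x)$ a.e. So $x$ is the unique solution with $x(0)=q$, and the whole sequence converges to it. \qed

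{\bf Proof of Corollary~\ref{corA}.} Condition I) holds with $h(\xi)=\xi$. By (D2), the components of $a$ are piecewise monotone. So the sum $v(t)$ of their variations on $[0,t]$ is continuous and subanalytic, and II) and III) hold. Theorems~\ref{thmmain} and \ref{thmcont} give uniqueness and the continuity of $P$.

It is proved in \cite[\S\S6.4--6.5]{kmw} that catching-up approximations whose step tends to $0$, and whose initial conditions $q_k\in Q$ tend to $q$, have a subsequence converging uniformly to a solution with $x(0)=q$. By uniqueness, $P^{n_k}(q_k)\to P(q)$ whenever $n_k\to\infty$ and $q_k\to q$. Since $Q$ is compact, $P^n\to P$ uniformly. \qed

\section{Proof of the theorem on the failure of uniqueness}\label{secprooffail}

As in the example of Mandelbaum (see \cite{bass}), the difference of the two solutions spirals out of the origin.

{\bf Proof of Theorem~\ref{thmfail}.} {\bf Step 1.} {\it Reduction to three dimensions.} The symmetric part of the bilinear form $\ip{(I-c)x}{x'}$ is positive definite, and its skew part is not zero. Choose a basis that is orthonormal for the symmetric part and puts the skew part in block diagonal form, with a nonzero first $2\times2$ block. Suitably ordered, its first three vectors define a linear injection $J:\mathbb C\times\R\to E$ such that
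$$
  J^\top(I-c)J\,(w,s)=((1+i\eps)w,\ s)\qquad\mbox{with }\eps>0.
$$

{\bf Step 2.} {\it The spiral.} Put $\alpha=(5+\eps^2)/(2\eps)$ and $k=\sqrt{1+\alpha^2}$, and consider the cone $\mathcal K=\{(w,s):s\ge k|w|\}$. For $\rho>0$ define
$$
  \hat x(\rho)=(\rho^{1-i\alpha},\ \rho),\qquad\hat z(\rho)=(-(1-i\alpha)\rho^{1-i\alpha},\ k^2\rho)\in\mathcal K.
$$
The derivative $\hat x'=((1-i\alpha)\rho^{-i\alpha},1)$ has a nonnegative scalar product with every point of $\mathcal K$ and is orthogonal to $\hat z$. So $-\hat x'\in N_{\mathcal K}(\hat z)$. Let
$$
  \hat a=J^\top(I-c)J\hat x-\hat z=\big((2+i(\eps-\alpha))\rho^{1-i\alpha},\ -\alpha^2\rho\big).
$$
By the choice of $\alpha$ we have $|2+i(\eps-\alpha)|^2=\alpha^2-1$. Since $k^2(\alpha^2-1)<\alpha^4$, it follows that $-\hat a\in\mathcal K$.

{\bf Step 3.} {\it The two solutions.} Put
$$
  a(t)=J(J^\top J)^{-1}\hat a(e^{-1/t}),\qquad x(t)=J\hat x(e^{-1/t}),\qquad a(0)=x(0)=0.
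$$
Both functions are $C^\infty$ on $[0,T]$ and analytic on $(0,T]$. Let $A$ be the intersection of $\{z:J^\top z\in\mathcal K\}$ with a closed ball containing all the points $-a(t)$ and $(I-c)x(t)-a(t)$. Since $J^\top((I-c)x-a)=\hat z$, Step~2 shows that $x$ solves (\ref{swA}). Since $-a(t)\in A$, so does the zero function. \qed

\section{Uniqueness of quasistatic evolutions with Coulomb friction (the theorem and its proof)}\label{secfriction}

Consider a linearly elastic structure with $m$ nodes that can touch a rigid obstacle. After the other degrees of freedom are eliminated, the unknown is $u=(u_{\rm n},u_{\rm t})$. Here $u_{\rm n}\in\R^m$ lists the gaps and $u_{\rm t}\in(\R^2)^m$ lists the tangential displacements. Let $K$ be the symmetric positive definite stiffness matrix, $F(t)$ the load, $\lambda=(\lambda_{\rm n},\lambda_{\rm t})$ the reaction, and $\mu>0$ the friction coefficient. A {\it quasistatic evolution} is an absolutely continuous function $u$ such that, for $i=1,\dots,m$,
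\begin{gather}
  Ku=F(t)+\lambda,\quad u^i_{\rm n}\ge0,\quad\lambda^i_{\rm n}\ge0,\quad u^i_{\rm n}\lambda^i_{\rm n}=0,\quad|\lambda^i_{\rm t}|\le\mu\lambda^i_{\rm n}\quad\mbox{for all }t,\label{static}\\
  \ip{\lambda^i_{\rm t}}{\dot u^i_{\rm t}}=-\mu\lambda^i_{\rm n}|\dot u^i_{\rm t}|\quad\mbox{for a.e.\ }t.\label{coulomb}
\end{gather}
For general loads, uniqueness can fail with arbitrarily small friction \cite{ballard1}. In the planar case of \cite{ak}, the admissible friction forces form intervals. Here they form discs, and each slip direction can rotate. Since $K$ is positive definite, the number
$$
  \kappa=\|K_{\rm nn}^{-1/2}K_{\rm nt}K_{\rm tt}^{-1/2}\|
$$
is less than $1$. So condition (\ref{small}) below holds for all sufficiently small $\mu$.

\begin{thm}\label{thmfriction}
Assume that
\begin{equation}\label{small}
  \kappa^2\big(\kappa^2+\mu^2\|K_{\rm nn}\|\,\|K_{\rm tt}^{-1}\|\big)<1
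\end{equation}
and that $F$ is continuous and subanalytic, for instance piecewise analytic. Then every initial displacement satisfying (\ref{static}) at $t=0$ gives rise to exactly one quasistatic evolution on $[0,T]$.
\end{thm}

{\bf Proof.} Put $G=K_{\rm nn}^{1/2}$, $S=K_{\rm tt}^{1/2}$ and $B=G^{-1}K_{\rm nt}S^{-1}$. In the variables $x=Su_{\rm t}$, $z=Gu_{\rm n}$ and $r=G^{-1}\lambda_{\rm n}$, the equation $Ku=F+\lambda$ reads
$$
  z-r=G^{-1}F_{\rm n}(t)-Bx,\qquad x=S^{-1}(F_{\rm t}(t)+\lambda_{\rm t})-B^\top z.
$$
The conditions on $u_{\rm n}$ and $\lambda_{\rm n}$ say that $z$ lies in the cone $G\R^m_+$, that $r$ lies in the dual cone, and that $\ip{z}{r}=0$. By Moreau's decomposition, $(z,r)$ is then a semialgebraic function of $z-r$. This function is $1$-Lipschitz, because $\ip{z-z'}{r-r'}\le0$ for any two such pairs. So the first equation defines $(z,r)$ as a subanalytic function of $(t,x)$ that is $\kappa$-Lipschitz in $x$.

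Let $\Delta(\lambda_{\rm n})\subset(\R^2)^m$ be the product of the discs of radii $\mu\lambda^i_{\rm n}$ centered at $0$. The friction conditions say that $-\dot u_{\rm t}\in N_{\Delta(\lambda_{\rm n})}(\lambda_{\rm t})$. This is equivalent to $-\dot x\in N_{C(t,x)}(x)$, where
$$
  C(t,x)=S^{-1}\big(F_{\rm t}(t)+\Delta(Gr(t,x))\big)-B^\top z(t,x).
$$
With $\chi(w)=(|w^1|,\dots,|w^m|)$, the support function of this set is
$$
  \ip{S^{-1}F_{\rm t}(t)}{\xi}+\big\langle(z,r),\ \big(-B\xi,\ \mu G\chi(S^{-1}\xi)\big)\big\rangle.
$$
The second factor of the last product is positively homogeneous and Lipschitz in $\xi$, with constant $b=(\kappa^2+\mu^2\|G\|^2\|S^{-1}\|^2)^{1/2}$. Let $h$ be this factor divided by $b$, and let $c=b\,(z,r)$. Then I) holds with $L=\kappa b$, which is less than $1$ by (\ref{small}). Conditions II) and III) hold when $v$ is a suitable multiple of the sum of the variations of the components of $F$.

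Theorem~\ref{thmmain} now gives a unique $x$. It determines the absolutely continuous function $u=(G^{-1}z(t,x),S^{-1}x)$. \qed

\section{Conclusions}

For subanalytic data, the contraction condition that gives existence for (\ref{swA}) also gives uniqueness, continuous dependence and convergence of the catching-up scheme. The periodic problem of \cite{kmw} can then be studied through a single-valued continuous Poincar\'e map. Theorem~\ref{thmfail} and Remarks~\ref{remL} and \ref{remhaus} show that uniqueness can fail for $C^\infty$ inputs, for $L=1$, and for constraints that are contractions only in the Hausdorff metric.

Three questions are not settled here. Theorem~\ref{thmmain} describes the solution to the right of each instant, and does not exclude an accumulation of switching times from the left. The bound (\ref{small}) is sufficient, and we do not claim that it is optimal. Finally, the proof is finite-dimensional, so it does not apply to elastic continua.

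\end{document}
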